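\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pois}{\mathcal{S}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\piv}{piv}

\title{Why does $p$-adic Dyson Brownian motion reflect?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Peski showed that the singular numbers of a natural jump process on $\GL_N(\Q_p)$ evolve as a Poisson walk reflected off the walls of the type $A$ Weyl chamber. We give a short proof which reads the Poisson clocks directly off the matrices. At each jump, one step of Gaussian elimination adds $1$ to the singular number indexed by the pivot. The pivots are independent and identically distributed, and the reflection is the act of putting the singular numbers back in order. This identifies the two processes path by path.
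\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
The eigenvalues of a Hermitian Brownian motion are Brownian motions conditioned never to collide, a process which goes back to Dyson \cite{dyson}. Van Peski \cite{VP} found a $p$-adic counterpart of its multiplicative version, in which the particles are Poisson walks and are kept in order by reflection. The main theorem of that paper is proved by computing two Markov generators and finding that they agree.

The purpose of this note is to prove the same theorem from one matrix identity, \eqref{eq:identity} below. The identity says which Poisson clock has rung at each jump, and the rule for doing so does not depend on whether any particles are in contact. Consequently the walls of the Weyl chamber need no separate treatment, and no transition rate has to be computed.

\subsection{$p$-adic Dyson Brownian motion}
Fix a prime $p$ and an integer $N \geq 1$. Write $K = \GL_N(\Z_p)$ and
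\[
\Sig_N = \{\la \in \Z^N : \la_1 \geq \dots \geq \la_N\}.
\]
By Smith normal form, each $X \in \GL_N(\Q_p)$ lies in $K \diag(p^{\la_1},\dots,p^{\la_N}) K$ for exactly one $\la \in \Sig_N$. Its entries are the \emph{singular numbers} of $X$, and we write $\SN(X) = \la$. The two processes to be compared are the following.

\begin{defi}\label{def:matrix}
Let $U_1,V_1,U_2,V_2,\dots$ be independent Haar-distributed elements of $K$, and let $P(\tau)$ be a Poisson process of rate $1$ independent of them. With $D = \diag(p,1,\dots,1)$, put
\[
X_0 = I, \qquad X_n = U_n D V_n X_{n-1}, \qquad X^{(N)}(\tau) = X_{P(\tau)}.
\]
\end{defi}

\begin{defi}\label{def:walk}
Given $N$ independent Poisson clocks, the \emph{reflected walk} driven by them starts at $(0,\dots,0) \in \Sig_N$ and moves as follows. When clock $j$ rings, coordinate $j-d$ increases by $1$, where $d \geq 0$ is the least integer for which the outcome lies in $\Sig_N$. For $t \in (0,1)$, we denote by $\Pois^{(N)}(\tau)$ the reflected walk whose clocks have rates $t,t^2,\dots,t^N$.
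\end{defi}

\begin{thm}\label{thm:main}
Let $t = 1/p$ and $c = \dfrac{1}{t}\,\dfrac{1-t}{1-t^N}$. Then
\begin{equation}\label{eq:main}
\SN(X^{(N)}(\tau)) = \Pois^{(N)}(c\tau) \qquad \text{in multi-time distribution.}
\end{equation}
More precisely, the jump times of $P$ can be divided into $N$ independent Poisson clocks of rates $ct,ct^2,\dots,ct^N$, in such a way that $\SN(X^{(N)}(\tau))$ equals the reflected walk driven by these clocks for all $\tau \geq 0$.
\end{thm}

Equation \eqref{eq:main} is the main result of \cite{VP}, stated there as Theorem 1.2, and the pathwise statement is the form in which we prove it. The classification of isotropic processes in \cite[Theorem 1.1]{VP} motivates Definition \ref{def:matrix}, but it is logically separate and is not treated here.

\subsection{Earlier work}
The proof in \cite{VP} characterizes singular numbers through valuations of minors (Propositions 2.4 and 2.6 there), and locates the singular number which moves by bounding minors from above and below (Lemma 4.3). It then derives transition probabilities involving the multiplicities of equal singular numbers (Proposition 4.2), matches generators, and concludes by Feller's uniqueness theorem. Our Lemma \ref{thm:pivot} is an explicit form of \cite[Lemma 4.3]{VP}, and the idea of looking at the extreme unit entry of a column is taken from there. We make two changes. A factorization replaces all the work with minors. The position of the unit entry is then kept as the label of a clock, instead of being summed out, and this removes the multiplicities, the generators and the uniqueness theorem.

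The one-step transition probabilities are classical in other forms. They follow from a special case of the Hall polynomials, see Macdonald \cite[II (4.6) and V (2.6)]{mac}, or equivalently from the Hall--Littlewood description of matrix products in \cite[Theorem 1.3]{VPlimits} together with the Pieri rule and the principal specialization formula. Related counts on affine buildings appear in Cartwright--Woess \cite[Lemma 2.1]{CW} and, away from the walls, in Schapira \cite[Proposition 4.1]{schapira}. The analogous growth rule for Jordan forms of triangular matrices over $\F_q$ is due to Kirillov \cite{kirillov} and Borodin \cite{borodin}, and Yip \cite[Section 2]{yip} gives an elementary proof through ranks of powers. These results give the total weight of a transition between two shapes, which must then be matched with a sum of clock rates.

The ingredients of our factorization are also old. Echelon forms for subgroups of abelian $p$-groups go back to Birkhoff \cite{birkhoff}, and the fact that conjugation by an ordered diagonal matrix preserves integrality of triangular matrices is basic to the Iwahori--Matsumoto theory \cite{IM}. We are not aware of an earlier use of them to construct the clocks in Theorem \ref{thm:main}.

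\subsection{Notation}
We write $e_1,\dots,e_N$ for the standard column vectors and $E_{ij}$ for the matrix units. For any $\mu \in \Z^N$, ordered or not, $p^\mu$ denotes $\diag(p^{\mu_1},\dots,p^{\mu_N})$ and $\mu^\downarrow \in \Sig_N$ denotes the weakly decreasing rearrangement of $\mu$. The constants $t$ and $c$ are always those of Theorem \ref{thm:main}.

\subsection{Outline}
Section \ref{sec:prelim} lists the textbook facts we use. Section \ref{sec:proof} contains the whole proof.

\section{Preliminaries}\label{sec:prelim}

Besides Smith normal form, which defines $\SN$, we need only the following.

A square matrix lies in $K$ exactly when its entries lie in $\Z_p$ and its determinant lies in $\Z_p^\times$. In particular $K$ contains the permutation matrices and the unitriangular matrices over $\Z_p$.

The Haar probability measure on the compact group $K$ is invariant under inversion and under multiplication on either side. Hence if $V$ is Haar-distributed and independent of a $\sigma$-algebra $\mathcal{F}$, and $L \in K$ is $\mathcal{F}$-measurable, then $VL$ is again Haar-distributed and independent of $\mathcal{F}$. Since $K$ acts transitively on $\F_p^N \setminus \{0\}$, the first column of a Haar-distributed matrix is uniform on this set modulo $p$.

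Finally, we use the colouring theorem \cite[Section 5.1]{kingman}. If the points of a rate $1$ Poisson process are given iid labels in $\{1,\dots,N\}$, independent of the process and equal to $j$ with probability $\pi_j$, then the points with labels $1,\dots,N$ form independent Poisson processes of rates $\pi_1,\dots,\pi_N$.

\section{Pivots and reflected Poisson walks}\label{sec:proof}

We first restate Definition \ref{def:walk}. Suppose that clock $j$ rings while the walk is at $\kappa \in \Sig_N$, and let $\ell$ be the least index with $\kappa_\ell = \kappa_j$. Then $\kappa + e_\ell$ lies in $\Sig_N$, while $\kappa + e_i$ does not for $\ell < i \leq j$, so the walk moves to $\kappa + e_\ell$. This vector is obtained from $\kappa + e_j$ by exchanging coordinates $\ell$ and $j$. Thus reflection is sorting:
\begin{equation}\label{eq:sort}
\text{when clock $j$ rings, the walk moves from $\kappa$ to $(\kappa + e_j)^\downarrow$.}
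\end{equation}
The next result says that the matrices $X_n$ of Definition \ref{def:matrix} obey the same rule.

\begin{prop}\label{thm:discrete}
Let $\la(n) = \SN(X_n)$. There are iid random variables $J_1,J_2,\dots$, which are functions of the matrices $U_i,V_i$, such that $\Pr(J_n = j) = ct^j$ for $1 \leq j \leq N$ and
\begin{equation}\label{eq:recursion}
\la(n) = \bigl(\la(n-1) + e_{J_n}\bigr)^\downarrow \qquad \text{for all } n \geq 1.
\end{equation}
\end{prop}

For $W \in K$, the first column of $W^{-1}$ is nonzero modulo $p$. We call the position of its first unit entry the \emph{pivot} of $W$, and denote it by $\piv(W)$. All of the algebra is in the following lemma.

\begin{lemma}\label{thm:pivot}
Let $W \in K$, $j = \piv(W)$ and $\kappa \in \Sig_N$. Then $D W p^\kappa = A\, p^{\kappa + e_j} B$ for some $A,B \in K$.
\end{lemma}

\begin{proof}
Let $a = W^{-1}e_1$ and $T = I + \sum_{i>j} (a_i/a_j) E_{ij} \in K$. Cancelling factors shows that
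\begin{equation}\label{eq:identity}
D W p^\kappa = \underbrace{\bigl(D W T p^{-e_j}\bigr)}_{A} \; p^{\kappa + e_j} \; \underbrace{\bigl(p^{-\kappa} T^{-1} p^{\kappa}\bigr)}_{B}.
\end{equation}
The matrix $B = I - \sum_{i>j} p^{\kappa_j - \kappa_i}(a_i/a_j) E_{ij}$ lies in $K$, because $\kappa_j \geq \kappa_i$ for $i > j$.

Since $p$ divides $a_1,\dots,a_{j-1}$, we have $Te_j \equiv a/a_j$ and therefore $WTe_j \equiv e_1/a_j \pmod p$. So column $j$ of $DWT$ is divisible by $p$, which means that $A$ has entries in $\Z_p$. As $\det A = \det W$ is a unit, $A \in K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thm:discrete}]
Let $\mathcal{F}_n$ be the $\sigma$-algebra generated by $U_1,V_1,\dots,U_n,V_n$. We construct $\mathcal{F}_n$-measurable $L_n,R_n \in K$ with $X_n = L_n p^{\la(n)} R_n$, starting from $L_0 = R_0 = I$. Given $L_{n-1}$ and $R_{n-1}$, put
\[
W_n = V_n L_{n-1}, \qquad J_n = \piv(W_n).
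\]
With $A$ and $B$ given by \eqref{eq:identity} for $W = W_n$ and $\kappa = \la(n-1)$,
\[
X_n = U_n \, D W_n p^{\la(n-1)} \, R_{n-1} = (U_n A) \, p^{\la(n-1) + e_{J_n}} \, (B R_{n-1}).
\]
Sorting the diagonal by a permutation matrix, which we absorb into the two outer factors, defines $L_n,R_n$ and proves \eqref{eq:recursion}.

The matrix $W_n$ is Haar-distributed and independent of $\mathcal{F}_{n-1}$, and it is $\mathcal{F}_n$-measurable. Hence the $J_n$ are iid. Modulo $p$, the first column of $W_n^{-1}$ is uniform among the $p^N - 1$ nonzero vectors, and $(p-1)p^{N-j}$ of these have their first nonzero entry in position $j$. Therefore
\[
\Pr(J_n = j) = \frac{(p-1)p^{N-j}}{p^N - 1} = ct^j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give the $n$th jump of $P$ the label $J_n$. The labels are iid and independent of $P$, so by the colouring theorem they divide the jumps into independent Poisson clocks of rates $ct,\dots,ct^N$. By \eqref{eq:sort} and \eqref{eq:recursion}, $\SN(X^{(N)}(\tau)) = \la(P(\tau))$ is the reflected walk driven by these clocks. The process $\Pois^{(N)}(c\tau)$ is also a reflected walk driven by independent clocks of rates $ct,\dots,ct^N$, and \eqref{eq:main} follows.
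\end{proof}

\begin{rmk}
The transition probabilities, which we did not need, can be recovered by summing over pivots. If the block of entries of $\kappa$ equal to $\kappa_\ell$ starts at position $\ell$ and has length $m$, then the step $\kappa \to \kappa + e_\ell$ has probability
\[
c\,(t^\ell + \dots + t^{\ell+m-1}) = \frac{t^{\ell-1}(1-t^m)}{1-t^N}.
\]
This is the rate used in the proof of \cite[Theorem 1.2]{VP}. (The additional factor $1-t$ displayed in \cite[Proposition 4.2]{VP} is a misprint, as the case $N=1$ shows.)
\end{rmk}

\begin{rmk}
The proof allows any fixed initial matrix $X_0$: take $L_0,R_0$ from its Smith normal form and start the walk at $\SN(X_0)$. It also applies over any non-Archimedean local field with residue field $\F_q$, with a uniformizer in place of $p$ in the matrices and with $t = 1/q$.
\end{rmk}

\end{document}
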